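# Convexity of Rare Event Probabilities and Chance Constraints for Sums of Independent Random Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the choice of a design parameter to control the probability that a sum of $n$ independent terms, each convex in the parameter, exceeds a threshold. Known convexity results for such problems need special structure, such as log-concavity, elliptical symmetry or separability. We show that summation can replace this structure. Under a tail condition and a weak smoothness condition, the upper $p$-quantile of the sum is exactly convex for all $e^{-rn}\le p\le 1/2-C/\sqrt n$. The order $n^{-1/2}$ is optimal, and for symmetric summands the range extends to $1/2$. We also prove exact convexity of joint chance constraints at small risk levels, including linear constraints whose matrix is an average of iid matrices with dependent rows. For a single constraint, we show that the rare event probability can be minimized globally, to any relative accuracy, in polynomial time and without importance sampling. Finally, the ratio of the buffered probability of exceedance to the ordinary probability tends uniformly to $e$, so that a minimizer of the former is optimal for the latter up to a factor $1+o(1)$.

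## 1 Introduction

Optimizing the probability of a failure is hard for two reasons: the probability is small and therefore difficult to estimate, and it is usually not convex in the decision. In this paper the failure is caused by the accumulation of many independent effects. Let $X_1,\dots,X_n$ be independent, let $\Theta$ be a convex subset of a real vector space, and let $G_i(x,\theta)$ be measurable in $x$ and convex in $\theta$. Put
$$S(\theta)=\sum_{i=1}^nG_i(X_i,\theta),\qquad P(\theta)=\mathbb P(S(\theta)>0),\qquad q_p(\theta)=\inf\{s:\mathbb P(S(\theta)>s)\le p\}.$$
We are interested in the problem
$$\min_{\theta\in\Theta}P(\theta)\tag{1.1}$$
and in the chance constraint $P(\theta)\le p$. The latter is equivalent to $q_p(\theta)\le0$, and $q_p$ is known as the value-at-risk.

Budhiraja, Lu, Yu and Tran-Dinh [3] study (1.1) for iid summands. They combine a gradient method with importance sampling based on the subsolution approach of [5]. Since the problem is nonconvex in general, this yields only a local solution. They therefore also consider the buffered probability [18, 24], whose minimization is a convex problem, and prove that it has the same exponential decay rate as $P$. Two questions remain. Can (1.1) itself be solved globally and efficiently? And how much is lost by solving the buffered problem, given that equal rates allow a factor $e^{o(n)}$?

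The convexity theorems known to us all rely on special structure. For a linear constraint with Gaussian coefficients, $q_p$ is convex when $p\le1/2$ [13, 27]. This extends to symmetric log-concave coefficients [14], through a theorem of Meyer and Reisner [20]. Prékopa's theory [23] uses generalized concavity of the law together with joint quasi-convexity in $(x,\theta)$, which excludes random coefficients. The theory of eventual convexity treats separable constraints, Gaussian matrices with independent rows, and elliptical laws [10, 15, 26]. Its recent extension to skewed generalized hyperbolic laws [28] is for separable constraints.

Our main result, Theorem 2.3, shows that none of this structure is needed for sums. The function $q_p$ is exactly convex at all levels from just below the median down to the large deviation scale. The summands may be skewed, multimodal, nonlinear in $\theta$ and differently distributed, and the dimension of $\theta$ does not appear in the statement. In this range of levels every local solution of (1.1) is global. If the summands have atoms but also a smooth component, as in the scalar examples of [3], convexity holds up to an exponentially small error. Theorem 3.2 proves exact convexity of joint chance constraints with dependent rows. Theorem 4.1 and Corollary 4.2 answer the second question above, and Theorem 4.3 answers the first.

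The proof starts from the formula of Gouriéroux, Laurent and Scaillet [9] for the second derivative of a quantile. We make the exponential change of measure, with parameter $\lambda$, that centers the sum at its quantile. The decay of the density then contributes a positive term of relative size $\lambda$, and a local limit theorem shows that everything else has relative size $O(1/n)$. The error is measured against the variance of the part of the perturbation that is uncorrelated with the sum. It is therefore uniform over all directions, including nearly degenerate ones, and this is what turns an approximation into an exact statement.

Convex conservative approximations of chance constraints are developed in [21]. Large deviation approximations, and asymptotics of the optimal cost, appear in [2, 4, 25]. Lam and Meesena [16] obtain subexponential sample complexity for rare event optimization, given an efficient gradient estimator and a safe initial point. Our local estimates are in the tradition of Bahadur and Rao [1]; saddlepoint approximations to derivatives of the value-at-risk are used in [19]. The constant $e$ is known from the comparison of value-at-risk with expected shortfall for a fixed light-tailed law [17].

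Section 2 proves the convexity theorem and Section 3 treats joint constraints. Section 4 considers minimization of the buffered and the ordinary probability. Section 5 verifies the conditions in examples and shows the limits of the results. The technical lemmas are proved in the appendix. Throughout, $c$ and $C$ are positive constants that depend only on the constants in the condition in force, and $a\asymp b$ means $cb\le a\le Cb$. We assume $n\ge n_0$, where $n_0$ is another such constant.

## 2 Convexity based on an exponential change of measure

### 2.1 Conditions and the main result

For $\theta,\theta'\in\Theta$ and $t\in[0,1]$, write $\theta_t=(1-t)\theta+t\theta'$ and
$$Z_i=(1-t)G_i(X_i,\theta)+tG_i(X_i,\theta'),\qquad W_i=G_i(X_i,\theta')-G_i(X_i,\theta),$$
$$S_t=\sum_iZ_i,\qquad T=\sum_iW_i,\qquad H(\lambda)=\log\mathbb Ee^{\lambda S_t}.$$

**Condition 2.1.** The variables $G_i(X_i,\theta)$ are square integrable. There are constants $\Lambda,M,\kappa,K,r>0$ and $\beta,\rho\in(0,1]$ such that the following hold for all $\theta,\theta',t$.

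(i) For every $i$ and every $U\in\operatorname{span}\{1,Z_i,W_i\}$,
$$\mathbb E\big[U^2e^{(2\Lambda+1)|Z_i-\mathbb EZ_i|}\big]\le M\,\mathbb EU^2 .$$

(ii) There is a set $J$ of at least $\kappa n$ indices such that, for $i\in J$, the law of $Z_i$ dominates $\rho\,\mu_i(z)\,dz$, where $\mu_i$ is a probability density with
$$\int|\mu_i(z+u)-\mu_i(z)|\,dz\le K|u|^\beta\qquad\text{for all }u.$$

(iii) $\Lambda H'(\Lambda)-H(\Lambda)\ge rn$.

Part (i) is automatic for uniformly bounded summands. A density of bounded variation satisfies (ii) with $\beta=\rho=1$, and $\rho<1$ allows atoms. Part (iii) only fixes the range of levels. It follows from (i) and (ii) for some $r>0$, by Lemma 2.5(b) below. When $\rho=1$ any $r$ can be reached:

**Lemma 2.2.** *Suppose (ii) holds with $\rho=1$. For every $r>0$ there is $\Lambda=\Lambda(r,\kappa,K,\beta)$ such that (i) with this $\Lambda$ implies (iii).*

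**Theorem 2.3.** *Assume Condition 2.1. There are $n_0,C_0,c_0>0$, depending only on its constants, such that the following hold whenever $n\ge n_0$ and*
$$e^{-rn}\le p\le\frac12-\frac{C_0}{\sqrt n}.\tag{2.1}$$

*(a) If $\rho=1$, then $q_p$ is convex on $\Theta$.*

*(b) For any $\rho$, there is a convex function $\tilde q_p$ on $\Theta$ with $|q_p-\tilde q_p|\le6e^{-c_0n}$.*

*(c) If every pair $(G_i(X_i,\theta),G_i(X_i,\theta'))$ is centrally symmetric about its mean, then (a) and (b) hold for all $e^{-rn}\le p\le1/2$.*

**Corollary 2.4.** *Let $\rho=1$. For $p$ in the range (2.1), the set $\{\theta:P(\theta)\le p\}$ is convex. Any local minimizer $\theta$ of $P$ with $e^{-rn}<P(\theta)\le1/2-C_0/\sqrt n$ is a global minimizer.*

### 2.2 Local estimates under the change of measure

If $\rho<1$, we append to the sum six independent summands $Z_i$, uniform on $[-\tau,\tau]$ with $\tau=e^{-c_0n}$, and set $W_i=0$ for them. The constant $c_0$ is fixed in the proof of Lemma 2.5. If $\rho=1$, nothing is appended and $\tau=0$.

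From now on $S_t$ and $H$ include the appended summands. Let $\tilde S(\theta)$ be $S(\theta)$ plus these summands, let $\tilde q_p$ be its quantile, and put $\Delta=6\tau$. Then $|\tilde q_p-q_p|\le\Delta$. Condition 2.1 persists after enlarging $M$, because every summand contributes a nonnegative term to the left side of (iii).

Fix $\theta,\theta',t$ and $\lambda\in[0,\Lambda]$. Define $Q$ by $dQ/d\mathbb P=e^{\lambda S_t-H(\lambda)}$. The pairs $(Z_i,W_i)$ remain independent under $Q$. Put
$$Y_i=Z_i-\mathbb E_QZ_i,\qquad Y=\sum_iY_i=S_t-H'(\lambda),\qquad\sigma^2=H''(\lambda),\qquad\varphi_i(\xi)=\mathbb E_Qe^{\mathrm i\xi Y_i}.$$

**Lemma 2.5.** *(a) For every $i$ and every $U\in\operatorname{span}\{1,Z_i,W_i\}$, we have $\mathbb E_QY_i^4\le C$ and*
$$c\,\mathbb EU^2\le\mathbb E_QU^2\le\mathbb E_Q[U^2(1+|Y_i|)]\le C\,\mathbb EU^2 .$$

*(b) For $i\in J$ we have $|\varphi_i(\xi)|\le e^{-c\min(\xi^2,1)}$, and also $|\varphi_i(\xi)|\le C|\xi|^{-\beta/2}$ if $\rho=1$. In particular $\sigma^2\asymp n$.*

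*(c) If $|I|\le2$ and $|\xi|\ge1$, then $\prod_{i\notin I}|\varphi_i(\xi)|\le Ce^{-cn}|\xi|^{-4}$.*

Next we remove from $T$ its regression on $Y$. Set
$$b=\sigma^{-2}\operatorname{Cov}_Q(T,Y),\qquad U=T-\mathbb E_QT-bY,\qquad V=\mathbb E_QU^2 .$$
For $k=0,1,2$, let $f_k$ be the density of the signed measure $A\mapsto\mathbb E_Q[U^k;Y\in A]$. Let $\gamma$ be the $N(0,\sigma^2)$ density and put $(m_0,m_1,m_2)=(1,0,V)$. The following is the key estimate.

**Lemma 2.6.** *The densities $f_k$ exist and are $C^2$, and*
$$\sup_y\big|f_k^{(j)}(y)-m_k\gamma^{(j)}(y)\big|\le CV^{k/2}n^{-1-j/2},\qquad j,k\in\{0,1,2\}.$$

Let $F(t,s)=\mathbb P(S_t>s)$, and let $g_k$ be the density of $A\mapsto\mathbb E[T^k;S_t\in A]$.

**Lemma 2.7.** *The function $F$ is $C^2$ on $[0,1]\times\mathbb R$, with*
$$F_s=-g_0,\quad F_t=g_1,\quad F_{ss}=-g_0',\quad F_{ts}=g_1',\quad F_{tt}=-g_2'.$$

We record some consequences. Let $s=H'(\lambda)$ and $B=e^{H(\lambda)-\lambda s}$. For measurable $\chi\ge0$,
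$$\mathbb E\chi(S_t-s)=B\int\chi(y)e^{-\lambda y}f_0(y)\,dy.\tag{2.2}$$
By Lemma 2.6, $f_0\le Cn^{-1/2}$ everywhere and $f_0\ge cn^{-1/2}$ on $[0,\sqrt n]$. Also $-\log B=\int_0^\lambda uH''(u)\,du\asymp n\lambda^2$. Hence
$$F(t,s)\asymp\frac B{1+\lambda\sqrt n},\qquad g_0(s)\asymp\frac B{\sqrt n},\qquad\log\frac1{F(t,s)}\le C(1+n\lambda^2).\tag{2.3}$$

### 2.3 The curvature of the quantile

For a real number $a_0$, let $g=g_2-2a_0g_1+a_0^2g_0$. This is the density of $A\mapsto\mathbb E[(T-a_0)^2;S_t\in A]$. With $a=\mathbb E_QT-a_0$ we have $T-a_0=U+a+bY$. So, for $s=H'(\lambda)$,
$$g(s+y)=Be^{-\lambda y}\big[f_2(y)+2(a+by)f_1(y)+(a+by)^2f_0(y)\big].$$
Differentiating at $y=0$ gives
$$-g'(s)/B=\lambda(f_2+2af_1+a^2f_0)-(f_2'+2af_1'+a^2f_0')-2b(f_1+af_0),$$
with all functions evaluated at $0$.

We apply Lemma 2.6, using $\gamma(0)\asymp n^{-1/2}$ and $\gamma'(0)=0$. The first bracket is at least $c(V+a^2)n^{-1/2}$. The second is at most $C(V+a^2)n^{-3/2}$ in absolute value. Therefore
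$$-\frac{g'(s)}B\ge\frac{V+a^2}{\sqrt n}\Big(c\lambda-\frac Cn\Big)-2b\big(f_1(0)+af_0(0)\big).\tag{2.4}$$
Fix $C_1$ so that $c\lambda-C/n\ge0$ in (2.4) whenever $\lambda\ge C_1/n$.

*Proof of Theorem 2.3.* Let $q(t)$ be the upper $p$-quantile of $S_t$. Convexity of the $G_i$ gives $\tilde S(\theta_t)\le S_t$, with equality at $t=0,1$. It is therefore enough to show that $q$ is convex on $[0,1]$. This proves (b), and also (a), since $\tilde q_p=q_p$ when $\rho=1$.

We first locate $q(t)$. By Chernoff's bound and (iii), $F(t,H'(\Lambda))\le e^{-rn}\le p$. On the other side, $H'(C_1/n)\le H'(0)+C$. By the Berry–Esseen theorem, the distribution function of $S_t$ is within $C/\sqrt n$ of the normal one with the same mean and variance. Thus $F(t,H'(C_1/n))\ge1/2-C/\sqrt n$, which exceeds $p$ if $C_0$ is large. Consequently
$$q(t)=H'(\lambda)\quad\text{for some }\lambda\in[C_1/n,\Lambda].\tag{2.5}$$

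By (2.3), $g_0(q(t))>0$. Lemma 2.7 and the implicit function theorem show that $q$ is continuous on $[0,1]$ and $C^2$ in the interior. Differentiate $F(t,q(t))=p$ twice and take $a_0=q'(t)$ in the definition of $g$. This gives
$$g_1(q)-a_0g_0(q)=0,\qquad q''(t)\,g_0(q)=-g'(q).\tag{2.6}$$
The first identity says that $f_1(0)+af_0(0)=0$, so the last term of (2.4) vanishes. By (2.5) and the choice of $C_1$, we get $q''(t)\ge0$.

For (c), symmetry gives $q(t)=H'(\lambda)$ with $\lambda\in[0,\Lambda]$, and (2.6) still holds. It remains to treat $\lambda<C_1/n$. In that case $y=q(t)-H'(0)$ lies in $[0,C]$.

We now use the objects of Lemma 2.6 for the parameter $0$. By symmetry, $f_0$ and $f_2$ are even and $f_1$ is odd. Write $T-q'(t)=U+a+b(Y-y)$. The first identity in (2.6) becomes $f_1(y)+af_0(y)=0$, and hence
$$g'(q)=f_2'(y)+2af_1'(y)+a^2f_0'(y).$$
Lemma 2.6 gives $f_2''\le-cVn^{-3/2}$ on $[0,y]$, so $f_2'(y)\le-cVyn^{-3/2}$. It also gives $|f_1'|\le C\sqrt Vn^{-3/2}$ and $|f_0'(y)|\le Cn^{-3/2}$. Since $f_1(0)=0$, we obtain $|a|\le C\sqrt V\,y/n$. Thus $g'(q)\le Vyn^{-3/2}(-c+C/n)\le0$, and again $q''(t)\ge0$. ∎

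By (2.3), the hazard rate $g_0/F$ lies between $c/\sqrt n$ and $C$ on $[H'(0),H'(\Lambda)]$. Together with (2.5), this shows that for $p'\le p$, both in the range (2.1),
$$c\log(p/p')\le\tilde q_{p'}(\theta)-\tilde q_p(\theta)\le C\sqrt n\,\log(p/p').\tag{2.7}$$

*Proof of Corollary 2.4.* The set equals $\{q_p\le0\}$, so it is convex. Now let $p=P(\theta)$ and suppose that $P(\theta')<p$. Then $q_p(\theta)\le0$, and the lower bound in (2.7) gives $q_p(\theta')<0$. By convexity, $q_p(\theta_t)<0$ for all $t\in(0,1]$. The upper bound in (2.7) then gives $P(\theta_t)<p$, so $\theta$ is not a local minimizer. ∎

## 3 Analysis of joint chance constraints

In this section the $X_i$ are iid and $G_i=G$ takes values in $\mathbb R^m$, with each component convex in $\theta$. Superscripts denote components. We write $Z=Z_1$ and $W=W_1$, and constants may also depend on $m$. The failure probability is
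$$P_\cup(\theta)=\mathbb P\big(S^j(\theta)>0\text{ for some }j\big).$$

**Condition 3.1.** $G(X_1,\theta)$ is square integrable, and the following hold for all $\theta,\theta',t$.

(i) The inequality in Condition 2.1(i), with the Euclidean norm in the exponent, holds for all $U$ in the span of $1$ and the components of $Z$ and $W$.

(ii) $Z$ has a density $\mu$ on $\mathbb R^m$ with $\int|\mu(z+u)-\mu(z)|\,dz\le K|u|^\beta$ for all $u$.

(iii) Each component satisfies Condition 2.1(iii).

(iv) $\mathbb E(W^j-bZ^j)^2\ge\kappa\,(b^2+\mathbb E|W|^2)$ for every $j$ and every real $b$.

Part (iv) says that a change of design affects every row, and does not merely rescale it. The rows need not be independent. Example 2 below verifies the condition for random matrices.

**Theorem 3.2.** *Assume Condition 3.1. There is a constant $C_2$ such that, for $n\ge n_0$ and $e^{-rn/2}\le p\le n^{-C_2}$, the set $\{\theta:P_\cup(\theta)\le p\}$ is convex. Moreover, $\max(P_\cup,e^{-rn/2})$ is a convex function on this set.*

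*Proof.* Let $\theta,\theta'$ belong to the set. For nonempty $I\subset\{1,\dots,m\}$ define
$$F_I(t)=\mathbb P(S_t^j>0\text{ for all }j\in I),\qquad F_\cup=\sum_I(-1)^{|I|+1}F_I .$$
Then $P_\cup(\theta_t)\le F_\cup(t)$, with equality at $t=0,1$. We will show that $F_\cup$ is $C^2$ and that $F_\cup''(t)\ge0$ whenever $F_\cup(t)>e^{-rn/2}$. The continuous function $\max(F_\cup,e^{-rn/2})$ then has a local supporting line at each interior point. It is therefore convex, and the theorem follows.

Each component satisfies Condition 2.1 with $\rho=1$. The proof of Theorem 2.3 shows that the $p$-quantile of $S_t^j$ is convex in $t$. Hence $F_j(t)\le p$ for all $t$ and $j$.

Fix $t$ with $F_\cup(t)>e^{-rn/2}$. Put $H(\alpha)=\log\mathbb Ee^{\langle\alpha,S_t\rangle}$ and $H_j(\lambda)=H(\lambda e_j)$. Let $\lambda_j$ minimize $H_j$ on $[0,\Lambda]$, and set $B_j=e^{H_j(\lambda_j)}$ and $B_*=\max_jB_j$. Chernoff's bound gives $B_*\ge e^{-rn/2}/m$.

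We have $\lambda_j>0$, since otherwise $F_j(t)\ge c$ by (2.3). If $\lambda_j=\Lambda$, then $H_j'(\Lambda)\le0$, and (iii) gives $B_j\le e^{-rn}$. So $B_*$ is attained at a row with $\lambda_j<\Lambda$. For every row,
$$n\lambda_j^2\ge c\log(1/p).\tag{3.1}$$
This follows from (2.3) if $\lambda_j<\Lambda$, because then $H_j'(\lambda_j)=0$. If $\lambda_j=\Lambda$, it follows from $p\ge e^{-rn/2}$.

*Rows with $\lambda_j<\Lambda$.* Apply (2.4) to row $j$ with $s=a_0=0$, so that $F_j''=-g'(0)$. By Lemma 2.5(a) and (iv),
$$V+a^2=\mathbb E_Q(T^j-bS_t^j)^2\ge n\,\mathbb E_Q(W^j-bZ^j)^2\ge cn\,(b^2+\mathbb E|W|^2).$$
Lemma 2.6 gives $|f_1(0)+af_0(0)|\le C\sqrt{(V+a^2)/n}$. The last term of (2.4) is therefore at most $C(V+a^2)/n$ in absolute value. Since $\lambda_j\sqrt n$ is large by (3.1),
$$F_j''(t)\ge B_j\frac{V+a^2}{\sqrt n}\Big(c\lambda_j-\frac C{\sqrt n}\Big)\ge cB_j\,\mathbb E|W|^2.\tag{3.2}$$

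*The remaining terms.* Given $I$, let $\alpha=|I|^{-1}\sum_{j\in I}\lambda_je_j$. With $\zeta=\alpha+\mathrm i\xi$, Laplace inversion gives
$$F_I(t)=(2\pi)^{-|I|}\int_{\mathbb R^I}\mathbb Ee^{\langle\zeta,S_t\rangle}\prod_{j\in I}\zeta_j^{-1}\,d\xi .$$
Let $\varphi$ be the characteristic function of $Z$ under the tilt $\alpha$. Parts (a) and (b) of Lemma 2.5 hold for vector tilts with $|\alpha|\le\Lambda$; see the end of its proof. In particular $|\varphi(\xi)|\le\min(1,C|\xi|^{-\beta/2})$. With $\zeta$ held fixed,
$$\big|\partial_t^2\,\mathbb Ee^{\langle\zeta,S_t\rangle}\big|=\big|\mathbb E\langle\zeta,T\rangle^2e^{\langle\zeta,S_t\rangle}\big|\le Cn^2|\zeta|^2\,\mathbb E|W|^2\,e^{H(\alpha)}|\varphi(\xi)|^{n-2}.$$
The decay in $\xi$ is uniform in $t$. So $F_I$ is $C^2$, as in Lemma 2.7. Since $\alpha_j\ge cn^{-1/2}$ for $j\in I$,
$$|F_I''(t)|\le Cn^{2+m/2}\,\mathbb E|W|^2\,e^{H(\alpha)}.\tag{3.3}$$

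If $I=\{j\}$ with $\lambda_j=\Lambda$, then $e^{H(\alpha)}\le mB_*e^{-rn/2}$. If $|I|\ge2$, then $|\lambda_je_j-\alpha|\ge\lambda_j/2$ for $j\in I$. By Lemma 2.5(b), the Hessian of $H$ is at least $cn$ times the identity on $\{|\alpha|\le\Lambda\}$. Strong convexity and (3.1) then give
$$H(\alpha)\le\frac1{|I|}\sum_{j\in I}\big(H_j(\lambda_j)-cn\lambda_j^2\big)\le\log B_*-c\log(1/p).$$
Combining these bounds with (3.2) and (3.3), we obtain
$$F_\cup''(t)\ge B_*\,\mathbb E|W|^2\Big(c-Cn^{2+m/2}\big(p^c+e^{-rn/2}\big)\Big).$$
This is nonnegative when $C_2$ and $n_0$ are large. ∎

## 4 Minimization of the buffered and the ordinary probability

We return to a single constraint and assume Condition 2.1, with any $\rho$.

### 4.1 The buffered probability

The buffered probability of exceedance can be written as [18]
$$\bar P(\theta)=\inf_{\eta\ge0}\mathbb E[\eta S(\theta)+1]^+ .$$
It satisfies $\bar P\ge P$.

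**Theorem 4.1.** *There is a constant $p_0>0$ such that, for $n\ge n_0$ and every $\theta$ with $e^{-rn}<P(\theta)\le p_0$,*
$$\Big|\frac{\bar P(\theta)}{P(\theta)}-e\Big|\le\frac C{\log(1/P(\theta))}.$$

*Proof.* Take $\theta'=\theta$, so that $S_t=\tilde S(\theta)$, and drop $\theta$ from the notation. We have
$$\mathbb P(\tilde S>\Delta)\le P\le\mathbb P(\tilde S>-\Delta).$$
Since $P>e^{-rn}$, Chernoff's bound gives $H'(\Lambda)>-\Delta$. By (2.2) with $\lambda=0$, we have $\mathbb P(\tilde S>H'(0)+2\Delta)\ge c$. So $H'(0)<-\Delta$ if $p_0$ is small.

Choose $\lambda$ with $H'(\lambda)=-\Delta$. Then $Y-2\Delta\le S\le Y$. By (2.2) and (2.3), $P=(1+O(\Delta))\,\mathbb P(Y>0)$, and
$$\delta:=\frac1{n\lambda^2}\le\frac C{\log(1/P)}.$$

Lemma 2.6 and Taylor's formula give, for all real $y$,
$$f_0(y)=f_0(0)\big(1+O((|y|+y^2)/n)\big).$$
Insert this in (2.2), noting that $1/(n\lambda)$ and $\Delta$ are both $O(\delta)$. Uniformly for $\eta\in[\lambda/2,2\lambda]$, we obtain
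$$P=\frac{Bf_0(0)}\lambda(1+O(\delta)),\qquad\mathbb E[\eta S+1]^+=\frac{Bf_0(0)}\lambda\cdot\frac\eta\lambda\,e^{\lambda/\eta}\,(1+O(\delta)).$$
The function $ue^{1/u}$ has the strict minimum $e$ at $u=1$. Since $\mathbb E[\eta S+1]^+$ is convex in $\eta$, its infimum is attained in $[\lambda/2,2\lambda]$ once $\delta$ is small. The result follows. ∎

**Corollary 4.2.** *Suppose $\theta^*$ minimizes $P$, with $e^{-rn}<P^*:=P(\theta^*)\le p_0/4$, and suppose $\bar\theta$ minimizes $\bar P$. Then*
$$P(\bar\theta)\le\Big(1+\frac C{\log(1/P^*)}\Big)P^*.$$

*Proof.* We may take $p_0$ so small that the error in Theorem 4.1 is at most $1$. Then $P^*\le P(\bar\theta)\le\bar P(\bar\theta)\le\bar P(\theta^*)\le4P^*$. Apply Theorem 4.1 to both sides of $\bar P(\bar\theta)\le\bar P(\theta^*)$. ∎

On the large deviation scale, the buffered problem therefore solves (1.1) up to a factor $1+O(1/n)$.

### 4.2 Global minimization in polynomial time

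**Theorem 4.3.** *Let $n\ge n_0$. Suppose that $\Theta\subset\mathbb R^d$ is closed, contains the unit ball and lies in the ball of radius $R$ about the origin. Suppose that each $G_i(x,\cdot)$ is $L$-Lipschitz and that $P^*=\min_\Theta P\in[2e^{-rn},1/8]$. Let $\varepsilon\in(0,1)$, with $\varepsilon\ge Ce^{-c_0n}$ if $\rho<1$.*

*There is a randomized algorithm that, given the constants of Condition 2.1, returns with probability at least $3/4$ a point $\hat\theta\in\Theta$ with $P(\hat\theta)\le(1+\varepsilon)P^*$. It samples the $X_i$ only from their original laws. The number of samples, evaluations of the $G_i$, projections onto $\Theta$ and arithmetic operations is polynomial in $n,d,L,R$ and $1/\varepsilon$.*

The estimator below is a multi-sample $U$-statistic, treated as in [11] and computed by rounding as in [6]. Its statistical behavior in a related setting is studied in [12].

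*Proof. Step 1: evaluating $\tilde q_p(\theta)$.* Let $p\in[2e^{-rn},1/4]$, and let $\omega\in(0,1)$ be the desired accuracy. Draw $N\ge n$ independent copies of each summand of $\tilde S(\theta)$. Let $\hat F(s)$ be the fraction of all ways of choosing one copy of each summand that give a sum above $s$. This is an unbiased estimator of $F(s)=\mathbb P(\tilde S(\theta)>s)$.

Let $s=H'(\lambda)$ with $\lambda\in[0,\Lambda]$. Two independent uniform choices agree on exactly a given set $A$ of summands with probability at most $N^{-|A|}$. By Chernoff's bound and Condition 2.1(i),
$$\mathbb E\big[\mathbb P(\tilde S>s\mid Z_i,\,i\in A)^2\big]\le B^2M^{|A|}.$$
The set $A=\emptyset$ contributes at most $F(s)^2$ to $\mathbb E\hat F(s)^2$. Summing over the other sets and using (2.3),
$$\operatorname{Var}\hat F(s)\le B^2\big((1+M/N)^{n+6}-1\big)\le Cn^2F(s)^2/N .$$

Let $\delta=c\omega/\sqrt n$, and let $s_\pm$ be the quantiles of $\tilde S(\theta)$ at the levels $pe^{\mp\delta}$. By (2.7) they are within $\omega/2$ of $\tilde q_p(\theta)$. For $N=\lceil Cn^2/\delta^2\rceil$, Chebyshev's inequality gives $\hat F(s_+)\le p<\hat F(s_-)$ with probability at least $0.9$. On this event the $p$-quantile of $\hat F$ lies in $[s_-,s_+]$.

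Round all samples down to multiples of $\omega/(2n+12)$. This moves the quantile by at most $\omega/2$. With probability at least $0.9$, every sample lies within $C\log(nN)$ of its mean. The rounded quantile is then found by convolving arrays of polynomial length; we abandon the run if the arrays are longer. Taking the median of $O(\log(1/\delta'))$ runs gives accuracy $\omega$ with probability $1-\delta'$.

*Step 2: minimizing $\tilde q_p$.* The function $\tilde q_p$ is $nL$-Lipschitz, and it is convex by Theorem 2.3. We use the smoothing method of [8]. For $h\in(0,1)$ and $\theta\in(1-h)\Theta$, let $q^h(\theta)$ be the average of $\tilde q_p$ over the ball of radius $h$ about $\theta$. Then $q^h$ is convex, $q^h\ge\tilde q_p$, and $\min q^h\le\min\tilde q_p+2nLRh$. For $v$ uniform on the unit sphere,
$$\frac dh\big(\tilde q_p(\theta+hv)-\tilde q_p(\theta)\big)v$$
is an unbiased estimator of $\nabla q^h(\theta)$, of norm at most $dnL$.

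Using values accurate to $\omega$ changes this vector by at most $2d\omega/h$. Put $\Gamma=dnL+2d\omega/h$, and run $\nu$ projected gradient steps on $(1-h)\Theta$ with step size $R/(\Gamma\sqrt\nu)$. By the standard bound for this method, the expected suboptimality of the average iterate for $\tilde q_p$ is at most
$$2nLRh+3R\Gamma/\sqrt\nu+4Rd\omega/h .$$
For any $\eta>0$, polynomial choices of $1/h$, $1/\omega$ and $\nu$ make this at most $\eta/10$. The output is then $\eta$-optimal with probability at least $0.9$.

We apply this analysis to the values from Step 1, clipped to within $\omega$ of the truth. Choose $\delta'$ so that, with probability at least $0.9$, no clipping occurs anywhere in the algorithm.

*Step 3: searching over levels.* Let $\eta=c\varepsilon$ with $c$ small; by assumption we may take $\Delta\le\eta$. For each level $p_k=2e^{-rn}e^{k\eta}\le1/4$, $k\ge0$, compute a point $\theta_k$ by Step 2. Then compute an estimate $\hat q_k$ of $\tilde q_{p_k}(\theta_k)$ to accuracy $\eta$. Return $\hat\theta=\theta_k$ for the least $k$ with $\hat q_k\le3\eta$.

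Let $k^*$ be the least index with $p_{k^*}\ge P^*$, so that $\min\tilde q_{p_{k^*}}\le\Delta$. With probability at least $0.8$, all estimates are accurate and $\theta_{k^*}$ is $\eta$-optimal. Then $\hat q_{k^*}\le3\eta$. The returned index therefore satisfies $k\le k^*$ and $\tilde q_{p_k}(\hat\theta)\le4\eta$. By (2.7), $\tilde q_p(\hat\theta)\le-\Delta$ for $p=p_ke^{C\eta}$. Hence
$$P(\hat\theta)\le p\le P^*e^{(C+1)\eta}\le(1+\varepsilon)P^*.\qquad∎$$

## 5 Examples

### 5.1 Example 1: results independent of the dimension

Let $G_i(X_i,\theta)=G_i'(X_i',\theta)+X_i''$. Here $|G_i'|\le1$, the function $G_i'$ is convex in $\theta$, and $X_i''$ is uniform on $[0,1]$ and independent of $X_i'$. Condition 2.1 holds with $\rho=1$ for every $r$. The constants depend only on $r$, whatever the laws of the $X_i'$ and the dimension of $\Theta$.

Next consider a portfolio of $n$ independent risks, with
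$$S(\theta)=\sum_i\theta_iX_i,\qquad\Theta=\Big\{\theta\in[0,1]^n:\sum_i\theta_i\ge2\kappa n\Big\}.$$
Assume that the densities of the $X_i$ have uniformly bounded variation, and that each exponential moment of $|X_i-\mathbb EX_i|$ is bounded uniformly in $i$. The variances are then bounded below, and (i) holds because $U$ is affine in $X_i$. At least $\kappa n$ weights are at least $\kappa$, which gives (ii) with $\rho=1$. Thus the value-at-risk is convex on $\Theta$ in the range (2.1), for every $r$.

### 5.2 Example 2: random matrices

Let $X_1$ be a random $m\times d$ matrix with all exponential moments finite and a density of bounded variation on $\mathbb R^{md}$. Let $G(x,\theta)=x\theta-\ell$, where every $\ell_j\ne0$, and let $\Theta$ be compact with $0\notin\Theta$. We verify Condition 3.1.

Part (i) follows from the equivalence of norms on affine functions of $X_1$. Translating $X_1$ by $u\theta_t^{\mathsf T}/|\theta_t|^2$ translates $Z$ by $u$, which gives (ii). Lemma 2.2 gives (iii) for every $r$. Finally, equivalence of norms and boundedness of $\Theta$ give
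$$\mathbb E(W^j-bZ^j)^2\ge c\big(|\theta'-\theta-b\theta_t|^2+b^2\ell_j^2\big)\ge c\big(|\theta'-\theta|^2+b^2\big),$$
and this implies (iv).

Theorem 3.2 therefore applies to the constraint $\mathbb P(A\theta\le\ell)\ge1-p$ with $A=n^{-1}\sum_iX_i$. Here the constants depend on $\Theta$, $\ell$ and the law of $X_1$.

### 5.3 Example 3: the scalar model of [3]

Examples 1 and 3 of [3] use $G(x,\theta)=\langle w,(x-\theta)^+\rangle+\ell(\theta)$, where $w$ has positive entries and $\ell$ is affine. Let $X_1$ be a nondegenerate Gaussian vector and let $\Theta\subset[-R,R]^d$ be compact.

Cut each coordinate axis at $\pm R$. On each of the resulting $3^d$ cells, fix the coordinates that lie in $[-R,R]$. Then $U$ is affine in the remaining coordinates. The Gaussian density lies between $ce^{-C|x|^2}$ and $Ce^{-c|x|^2}$, so equivalence of norms gives (i) for every $\Lambda$.

On the cube $[R,R+1]^d$, the variable $Z_1$ equals $\langle w,X_1\rangle$ plus a constant. This gives (ii) with some $\rho>0$. Since $Z_1$ is unbounded above, $n^{-1}(\Lambda H'(\Lambda)-H(\Lambda))$ increases to infinity with $\Lambda$, uniformly in $(\theta,\theta',t)$ by compactness. So (iii) holds for every $r$. Theorem 2.3(b) and the results of Section 4 apply.

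### 5.4 Example 4: limits of the results

*The upper end of (2.1) has the right order.* Let $G(x,\theta)=\theta x_1+(1-\theta)x_2$ on $[0,1]$. Take the two coordinates iid and bounded, with a density of bounded variation, mean $0$, variance $1$ and third moment $\mu_3>0$. For iid centered nonlattice summands with variance $v^2$ and third moment $k_3$, Esseen's expansion [7, XVI.4] states that, uniformly in $x$,
$$\mathbb P(S\le xv\sqrt n)=\Phi(x)+\frac{k_3(1-x^2)\Phi'(x)}{6v^3\sqrt n}+o(n^{-1/2}),$$
where $\Phi$ is the standard normal distribution function. At the level $p=\Phi(-a/\sqrt n)$ it gives $q_p=av-k_3/(6v^2)+o(1)$. Thus $q_p(0)=q_p(1)\to a-\mu_3/6$, while $q_p(1/2)\to a/\sqrt2-\mu_3/12$. Convexity fails for small $a>0$ and all large $n$.

*Smoothness is needed.* Take the same $G$ with independent fair Bernoulli coordinates. Let $p=\mathbb P(\mathrm{Bin}(n,1/2)>k)$ with $0\le k<n$. Then $q_p(0)=q_p(1)=k$. For $0<\theta<1/(2n)$ we have $q_p(\theta)=k+\theta(n-k)>k$. So convexity fails for every $n$.

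*Exponential moments cannot replace Condition 2.1(i).* Let $G(x,\theta)=x_1+x_2+\theta x_3\mathbf 1_{\{x_1>R\}}$ on $[-1,1]$. Take independent coordinates, the first two standard normal and the third a fair sign. All exponential moments are bounded uniformly in $R$, and (ii) holds uniformly with $\rho=1$.

The independent Gaussian term justifies (2.6) directly. At $\theta=0$ we have $q'=0$ and
$$g'(q)=n\,\mathbb E\big[\mathbf 1_{\{x_1>R\}}\,\gamma_{2n-1}'(q-x_1)\big],$$
where $\gamma_{2n-1}$ is the $N(0,2n-1)$ density. This is positive when $R\ge q_p(0)$. Hence, for any $n$ and $p$, some choice of $R$ gives $q_p''(0)<0$.

*The failure event in Theorem 3.2 must be a union.* The paper [3] also considers the event that all components are nonnegative. For $G(x,\theta)=(x_1-\theta,\,x_2-1+\theta)$ with independent standard normal coordinates, its probability is $\Phi(-\theta\sqrt n)\,\Phi(-(1-\theta)\sqrt n)$. This is strictly log-concave and symmetric about $1/2$, so it is not quasi-convex on $[0,1]$.

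## 6 Appendix

### 6.1 Proof of Lemma 2.2

Fix $i\in J$ and let $H_i$ be the log-moment generating function of $Z_i$. The relative entropy of the tilted law $Q_u$ with respect to the original law is
$$R_i(u)=uH_i'(u)-H_i(u)=\int_0^usH_i''(s)\,ds .$$
An interval $A$ of length $2h$ has $\mathbb P(Z_i\in A)\le K(2h)^\beta$. By the data processing inequality,
$$Q_u(A)\log\frac1{\mathbb P(Z_i\in A)}\le R_i(u)+\log2 .$$
So there is $h=h(r,\kappa,K,\beta)>0$ such that $R_i(u)\le r/\kappa$ implies $Q_u(A)\le1/2$ for all such intervals. In that case $H_i''(u)\ge h^2/2$. Since $R_i$ is increasing, $R_i(\Lambda)\ge\min(r/\kappa,\Lambda^2h^2/4)$. Take $\Lambda=2h^{-1}\sqrt{r/\kappa}$ and sum over $J$. ∎

### 6.2 Proof of Lemma 2.5

Drop the index $i$ and assume $\mathbb EZ=0$, so that $1\le\mathbb Ee^{\lambda Z}\le M$. The upper bounds in (a) are immediate from Condition 2.1(i). For the lower bound, Cauchy–Schwarz gives
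$$(\mathbb EU^2)^2\le\mathbb E[U^2e^{\lambda Z}]\,\mathbb E[U^2e^{-\lambda Z}]\le M^2\,\mathbb E_QU^2\;\mathbb EU^2 .$$

For (b), the law of $Z$ under $Q$ dominates the function
$$\nu(z)=\rho\,\mu(z)e^{\lambda z}/\mathbb Ee^{\lambda Z}.$$
Its mass $w$ is at least $c$, by Jensen's inequality and the bound $\rho\int|z|\mu\le\mathbb E|Z|\le C$. For $|u|\le1$, Cauchy–Schwarz and Condition 2.1(i),(ii) give
$$\int|\nu(z+u)-\nu(z)|\,dz\le|1-e^{-\lambda u}|+\rho\int e^{\lambda z}|\mu(z+u)-\mu(z)|\,dz\le C|u|^{\beta/2}.$$
Taking $u=\pi/\xi$ yields $|\hat\nu(\xi)|\le C|\xi|^{-\beta/2}$. When $\rho=1$, this is the second bound in (b).

In general it gives $|\varphi(\xi)|\le1-w+|\hat\nu(\xi)|\le1-w/2$ for $|\xi|\ge\xi_0$, where $\xi_0$ is a constant. For smaller $\xi\ne0$ we use the standard inequality
$$1-|\varphi(k\xi)|^2\le k^2\big(1-|\varphi(\xi)|^2\big),\qquad k\in\mathbb N,$$
which follows from $1-\cos kx\le k^2(1-\cos x)$; compare [22, Ch. I]. With $k=\lceil\xi_0/|\xi|\rceil$ it gives $1-|\varphi(\xi)|^2\ge c\xi^2$. This proves the first bound in (b). Letting $\xi\to0$ shows that $\operatorname{Var}_QZ\ge c$, and so $\sigma^2\asymp n$.

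For (c) with $\rho=1$, apply the second bound in (b) to $\lceil8/\beta\rceil$ indices of $J\setminus I$, and the first bound to the others.

If $\rho<1$, the indices in $J\setminus I$ give a factor at most $Ce^{-c_1n}$, where $c_1>0$ does not depend on $\tau$. At least four appended summands lie outside $I$. For each of them, direct integration gives $|\varphi_i(\xi)|\le(\Lambda+1)/(\tau|\xi|)$. The choice $c_0=c_1/8$ proves (c).

Under Condition 3.1, parts (a) and (b) hold for the vector $Z$ and tilts $|\alpha|\le\Lambda$ by the same proof. One replaces $\lambda z$ by $\langle\alpha,z\rangle$ and takes $u=\pi\xi/|\xi|^2$. ∎

### 6.3 Proof of Lemma 2.6

Put $U_i=W_i-\mathbb E_QW_i-bY_i$ and $v_i=\mathbb E_QU_i^2$. Then $U=\sum U_i$ and $V=\sum v_i$. By the choice of $b$,
$$\sum_i\mathbb E_QU_iY_i=0.\tag{6.1}$$
Define
$$A_i=\mathbb E_QU_ie^{\mathrm i\xi Y_i},\qquad D_i=\mathbb E_QU_i^2e^{\mathrm i\xi Y_i},\qquad\varphi_{-I}=\prod_{i\notin I}\varphi_i .$$
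By independence, the transforms $\psi_k(\xi)=\mathbb E_QU^ke^{\mathrm i\xi Y}$ are
$$\psi_0=\varphi_{-\emptyset},\qquad\psi_1=\sum_iA_i\varphi_{-\{i\}},\qquad\psi_2=\sum_iD_i\varphi_{-\{i\}}+\sum_{i\ne l}A_iA_l\varphi_{-\{i,l\}}.$$

Let $|\xi|\le1$. Since $\mathbb E_QU_i=0$, Taylor's formula and Lemma 2.5(a) give
$$|A_i|\le C|\xi|\sqrt{v_i},\qquad|A_i-\mathrm i\xi\,\mathbb E_QU_iY_i|\le C\xi^2\sqrt{v_i},\qquad|D_i-v_i|\le C|\xi|v_i .$$
Using (6.1) and $\sum\sqrt{v_i}\le C\sqrt{nV}$, we get
$$\sum|A_i|\le C|\xi|\sqrt{nV},\qquad\Big|\sum A_i\Big|\le C\xi^2\sqrt{nV},\qquad\sum|A_i|^2\le C\xi^2V.\tag{6.2}$$

With $\sigma_i^2=\mathbb E_QY_i^2$, we have $|\varphi_i(\xi)-e^{-\sigma_i^2\xi^2/2}|\le C|\xi|^3$. For $i\in J$, both terms have modulus at most $e^{-c\xi^2}$. Telescoping the product gives, for $|I|\le2$,
$$\big|\varphi_{-I}(\xi)-e^{-\sigma^2\xi^2/2}\big|\le C(n|\xi|^3+\xi^2)e^{-cn\xi^2}\le Cn^{-1/2}e^{-cn\xi^2}.\tag{6.3}$$

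Now replace each $\varphi_{-I}$ in $\psi_k$ by $e^{-\sigma^2\xi^2/2}$. By (6.2) and (6.3), the error is at most $CV^{k/2}n^{-1/2}e^{-cn\xi^2}$; here powers of $\sqrt n|\xi|$ are absorbed by decreasing $c$. The resulting coefficients of $e^{-\sigma^2\xi^2/2}$, for $k=0,1,2$, are
$$1,\qquad\sum A_i=O(\xi^2\sqrt{nV}),\qquad\sum D_i+\Big(\sum A_i\Big)^2-\sum A_i^2=V\big(1+O(|\xi|+n\xi^4)\big).$$
Therefore
$$\big|\psi_k(\xi)-m_ke^{-\sigma^2\xi^2/2}\big|\le CV^{k/2}n^{-1/2}e^{-cn\xi^2},\qquad|\xi|\le1 .$$

For $|\xi|\ge1$, use $|A_i|\le\sqrt{v_i}$, $|D_i|\le v_i$ and Lemma 2.5(c). These give
$$\big|\psi_k(\xi)-m_ke^{-\sigma^2\xi^2/2}\big|\le CV^{k/2}e^{-cn}|\xi|^{-4}.$$
Multiply the last two bounds by $|\xi|^j$ and integrate. Fourier inversion gives the lemma. ∎

### 6.4 Proof of Lemma 2.7

Let $\zeta=\Lambda+\mathrm i\xi$. Each function $t\mapsto\mathbb Ee^{\zeta Z_i}$ is $C^2$. Indeed, $(1+W_i^2)e^{\Lambda Z_i}$ is bounded by the sum of its values at $t=0$ and $t=1$, and these are integrable. Consequently
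$$\partial_t^k\,\mathbb Ee^{\zeta S_t}=\zeta^k\,\mathbb E[T^ke^{\zeta S_t}],\qquad k\le2 .$$
Expanding $T^k$ and applying Lemma 2.5(c) shows that $|\mathbb E[T^ke^{\zeta S_t}]|$ is bounded by a multiple of $(1+|\xi|)^{-4}$, uniformly in $t$. Hence
$$g_k(s)=\frac1{2\pi}\int e^{-\zeta s}\,\mathbb E[T^ke^{\zeta S_t}]\,d\xi,\qquad F(t,s)=\frac1{2\pi}\int e^{-\zeta s}\,\mathbb E[e^{\zeta S_t}]\,\frac{d\xi}\zeta .$$
We may differentiate twice under the integral sign, and the stated formulas follow. ∎
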